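# A short proof of the global bifurcation theorem for radial nodal solutions of the coupled cubic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Miyagaki and Wang described the global branches of radial nodal solutions that bifurcate from the synchronized and semi-trivial solutions of a coupled cubic system in the unit ball of $\mathbb R^3$. We prove their two main theorems together, by one elementary argument. Each branch is a component of a level set of four Prüfer angles, so its nodal properties hold by definition. The a priori bound follows from an estimate at a single radius and the Pohozaev identity. No blow-up argument or Liouville theorem is used, and all the required facts about the scalar equation are proved.

## 1. The theorem

Let $B$ be the unit ball of $\mathbb R^3$ and $H$ the space of radial functions in $H^1_0(B)$. Let $\mathcal S\subset\mathbb R\times H\times H$ be the set of solutions $(\beta,u,v)$ of

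$$-\Delta u+u=u^3+\beta uv^2,\qquad -\Delta v+v=v^3+\beta u^2v. \tag{1}$$

Write $n(z)$ for the number of sign changes of a radial function $z(r)$ in $0<r<1$. For each $k\ge1$ there is exactly one $w_k\in H$ with

$$-\Delta w_k+w_k=w_k^3,\qquad w_k(0)>0,\qquad n(w_k)=k-1. \tag{2}$$

This known fact is reproved in Lemmas 2 and 4. The function $w_k$ generates the synchronized and semi-trivial curves

$$\mathcal T_k=\Big\{\Big(\beta,\tfrac{w_k}{\sqrt{1+\beta}},\tfrac{w_k}{\sqrt{1+\beta}}\Big):\beta>-1\Big\},\qquad \mathcal{ST}_k=\{(\beta,w_k,0):\beta\in\mathbb R\}.$$

Changing signs and exchanging $u$ and $v$ gives eight curves in all. A *bifurcation parameter* of such a curve $\Gamma$ is the $\beta$-coordinate of a point of $\Gamma\cap\overline{\mathcal S\setminus\Gamma}$. We write $\operatorname{Proj}$ for the projection onto the $\beta$-axis.

**Theorem** (Li–Miyagaki–Wang [7, Theorems 1.1 and 1.2]). *Fix $k\geq1$. Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of $-\Delta\phi+\phi=\lambda w_k^2\phi$ in $H$. Put $\beta_i=\frac{3-\lambda_i}{1+\lambda_i}$, so that $\lambda_i=\frac{3-\beta_i}{1+\beta_i}$.*

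**(A)** *The bifurcation parameters of $\mathcal T_k$ are exactly the $\beta_i$, and those of $\mathcal{ST}_k$ are exactly the $\lambda_i$. Moreover,*
$$0<\lambda_1<\dots<\lambda_k=1<3<\lambda_{k+1}<\cdots,\qquad\lambda_i\to\infty,$$
$$3>\beta_1>\dots>\beta_k=1>0>\beta_{k+1}>\cdots,\qquad\beta_i\to-1.$$

**(B)** *For $i\ne k$ there is an unbounded connected set $\mathcal U_i\subset\mathcal S\setminus\mathcal T_k$ whose closure meets $\mathcal T_k$ exactly at the point with $\beta=\beta_i$. On $\mathcal U_i$,*
$$n(u)=n(v)=n(u+v)=k-1,\qquad n(u-v)=i-1,\qquad u(0)>v(0)>0.$$
*If $i>k$, then $(-\infty,\beta_i)\subset\operatorname{Proj}\mathcal U_i\subset(-\infty,0)$. If $i<k$, then $(\beta_i,\infty)\subset\operatorname{Proj}\mathcal U_i\subset(1,\infty)$.*

**(C)** *For $i\ne k$ there is an unbounded connected set $\mathcal W_i\subset\mathcal S\setminus\mathcal{ST}_k$ whose closure meets $\mathcal{ST}_k$ exactly at $(\lambda_i,w_k,0)$. On $\mathcal W_i$,*
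$$n(u)=n(u+v)=n(u-v)=k-1,\qquad n(v)=i-1,\qquad u(0)>v(0)>0.$$
*If $i>k$, then $(\lambda_i,\infty)\subset\operatorname{Proj}\mathcal W_i\subset(3,\infty)$. If $i<k$, then $(-\infty,\lambda_i)\subset\operatorname{Proj}\mathcal W_i\subset(-\infty,1)$.*

**(D)** *The circle $\mathcal C_k=\{(1,w_k\cos t,w_k\sin t):t\in\mathbb R\}$ lies in $\mathcal S$. It meets each of the eight curves $\Gamma$ in exactly one point, and $\mathcal C_k\setminus\Gamma$ is connected with closure $\mathcal C_k$. The closure of the whole component of $\mathcal S\setminus\Gamma$ containing $\mathcal C_k\setminus\Gamma$ also meets $\Gamma$ only at that point.*

The punctured circles in (D) have all the properties required of the branches with $i=k$ in part (5) of the two theorems in [7].

### Previous work

Bartsch, Dancer and Wang [1] developed the bifurcation theory for positive solutions and used $n(u-v)$ to separate branches. To our knowledge, the proof in [7] is the only previous proof of the nodal theorem. It has three parts.

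* It takes uniqueness and nondegeneracy of $w_k$ from Tanaka [10] and Li–Miyagaki [6]. It computes the Morse index of $w_k$ by a variational argument; see also [4].
* It applies the theorems of Crandall–Rabinowitz [2] and Rabinowitz [9]. A case analysis then shows that a branch cannot change its nodal numbers by meeting another synchronized or semi-trivial curve.
* It obtains a priori bounds by blow-up. This needs Liouville theorems in $\mathbb R^3$, on the line and on the half-line, with a separate argument at $\beta=-1$. The bound is also contained in Quittner's more general result [8, Theorem 2], which is proved by blow-up as well.

### What is new

The contribution of this paper is the proof, which replaces each of the three parts.

* One explicit Sturm comparison gives $\lambda_{k+1}>3$. This contains both nondegeneracy and the Morse index, and it implies uniqueness (Section 3).
* We attach Prüfer angles to the *potentials* in the linear equations for $u,v,u+v,u-v$. These angles remain continuous when one of the four functions vanishes identically. This removes the case analysis and reduces (B) and (C) to a single continuation argument for two equations in three real unknowns (Section 5).
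* The a priori bound has a direct proof in which no value of $\beta$ is exceptional (Section 4).

Several ideas are borrowed. The change of variables in Section 5 is from [7], and dividing out the amplitude at a bifurcation point is the idea behind [2]. Section 3 is a version of the Kolodner–Coffman shooting method used in [10]. Finding a supersolution where the four functions have no zeros is an idea used in [1, 8]. Combining a boundary estimate with the Pohozaev identity goes back to [3].

We use only textbook tools: basic ODE theory, $H^2$ regularity, the Poincaré inequality, the implicit function theorem, and the Brouwer degree in the plane with a standard separation fact.

## 2. Preliminaries

**Regularity.** In $B$ we have $H^1\subset L^6$ and $H^2\subset C(\overline B)$. So the right-hand sides of (1) lie in $L^2$, and solutions are classical. By $H^2$ regularity, convergence in $\mathcal S$ implies uniform convergence. Also $\mathcal S$ is closed, and its bounded subsets are bounded in $\mathbb R\times H^2\times H^2$. Hence *closed bounded subsets of $\mathcal S$ are compact*.

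**Shooting.** The radial initial value problem $\Delta U=G(U)$, $U(0)=U_0$, $U'(0)=0$ is the Volterra equation
$$U(r)=U_0+\int_0^r s(1-s/r)\,G(U(s))\,ds .$$
So the usual theorems on existence, uniqueness and smooth dependence on data and parameters apply.

**The Prüfer angle.** For $V\in C[0,1]$ let $y_V$ solve
$$y''=(1-V)y,\qquad y(0)=0,\quad y'(0)=1 .$$
Write $y_V=R\sin\vartheta$ and $y_V'=R\cos\vartheta$, with $R>0$, $\vartheta$ continuous and $\vartheta(0)=0$. Define
$$\theta(V)=\vartheta(1)/\pi .$$
This is a smooth function of $V$. At each zero of $y_V$ we have $\vartheta'=1$, so $\vartheta$ crosses multiples of $\pi$ only upwards. In particular $\theta(V)>0$. We use two standard facts.

**(P1)** Let $z$ be a radial classical solution of $-\Delta z+z=Vz$ in $\overline B$. Then $rz=z(0)\,y_V$. So $z(1)=0$ whenever $\theta(V)$ is an integer, and $z\equiv0$ if $z(0)=0$. If $z(0)\neq0$, the zeros of $z$ are simple, and for integers $j\ge1$,
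$$\theta(V)=j\iff z(1)=0\ \text{ and }\ n(z)=j-1 .$$

**(P2)** If $V\ge0$ and $V\not\equiv0$, then $\lambda\mapsto\theta(\lambda V)$ has positive derivative, is less than $1$ at $\lambda=0$, and tends to $\infty$ as $\lambda\to\infty$.

To check (P2), let $y=y_{\lambda V}$ and let a dot denote $\partial_\lambda$. Then $R^2\dot\vartheta=y'\dot y-y\dot y'$. This expression vanishes at $r=0$ and has $r$-derivative $Vy^2$, so $\dot\vartheta(1)>0$. At $\lambda=0$ we have $y=\sinh r$, which has no positive zero. The limit follows from Sturm comparison on an interval where $V\ge c>0$.

## 3. The scalar equation

Let $w$ be any solution of (2). By (P1) and (P2), the eigenvalues of $-\Delta\phi+\phi=\lambda w^2\phi$ in $H$ are given by
$$\theta(\lambda_iw^2)=i,\qquad i=1,2,\dots$$
They are positive and increase strictly to $\infty$. Since $\theta(w^2)=k$, we have $\lambda_k=1$.

**Lemma 1.** $\lambda_{k+1}>3$.

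*Proof.* Put $y=rw$, so that $y''=y-r^{-2}y^3$. Let $h=e^r(y'-y)$. Then
$$h'=-e^rr^{-2}y^3,\qquad h''=\Big(4-\frac2r\Big)h'-3w^2h .$$
By the first formula, $h$ is strictly monotone on each of the $k$ closed nodal intervals of $y$. So $h$ has at most $k$ zeros. By the second formula, the function $\zeta=re^{-2r}h\in C^1[0,1]$ satisfies
$$\zeta''=\Big(4-\frac4r-3w^2\Big)\zeta .$$

Suppose that $\lambda:=\lambda_{k+1}\le3$. The function $\varphi=y_{\lambda w^2}$ has $k+1$ nodal intervals, so $\zeta$ has no zero in one of them, say $(s,t)$. After changing signs we may assume $\varphi,\zeta>0$ there. Since $\varphi(s)=\varphi(t)=0$ and $\varphi'(s)>0>\varphi'(t)$,
$$0\ \ge\ \big[\varphi'\zeta-\varphi\zeta'\big]_s^t=\int_s^t\Big(\frac4r-3+(3-\lambda)w^2\Big)\varphi\zeta\,dr\ >\ 0 .$$
This is a contradiction. ∎

For $\alpha\ge0$ let $\omega_\alpha$ be the radial solution of $-\Delta\omega+\omega=\omega^3$ with $\omega(0)=\alpha$. It exists on $[0,1]$ because $\frac12\omega'^2-\frac12\omega^2+\frac14\omega^4$ is nonincreasing. Put
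$$f(\alpha)=\theta(\omega_\alpha^2).$$
Then $f(0)<1$, and the solutions of (2) are the $\omega_\alpha$ with $f(\alpha)=k$.

**Lemma 2.** *If $f(\alpha)=k$, then $f'(\alpha)>0$. Consequently (2) has at most one solution.*

*Proof.* Let $y=r\omega_\alpha$. Then $\pi f(\alpha)$ is a polar angle of $(y'(1),y(1))$. Where $f(\alpha)=k$ we have $y(1)=0$, and therefore
$$\pi f'(\alpha)=\frac{\partial_\alpha y(1)}{y'(1)} .$$
The denominator has sign $(-1)^k$. Differentiating the equation gives $\partial_\alpha y=y_{3\omega_\alpha^2}$. By Lemma 1 and (P2), $k<\theta(3\omega_\alpha^2)<k+1$, so the numerator also has sign $(-1)^k$. Thus $f$ crosses the level $k$ only upwards, and hence at most once. ∎

## 4. The a priori bound

**Lemma 3.** *Fix an integer $N\ge1$. The solutions of (1) for which $|\beta|\le N$ and $uv(u+v)(u-v)$ has at most $N$ zeros in $0<r<1$ form a bounded subset of $\mathbb R\times H\times H$.*

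*Proof.* Put $U=(u,v)$. All constants below depend only on $N$.

*Step 1: an $L^2$ bound on one interval.* Choose an open interval $I\subset(\frac12,1)$ of length $1/(2N+2)$ on which $uv(u+v)(u-v)$ does not vanish. Adding and subtracting the equations gives
$$(-\Delta+1)(u\pm v)=\big(|U|^2\pm(\beta-1)uv\big)(u\pm v).$$
Since $uv$ has one sign on $I$, we can choose the sign so that $\pm(\beta-1)uv\ge0$ on $I$. Then $y=r(u\pm v)$ has no zero in $I$, and $-y''/y\ge|U|^2-1$ there. For $\psi\in C^1_c(I)$, integration by parts gives
$$\int_I(|U|^2-1)\psi^2\,dr\le\int_I\Big(2\psi\psi'\frac{y'}y-\psi^2\frac{y'^2}{y^2}\Big)dr\le\int_I\psi'^2\,dr .$$
Take $0\le\psi\le1$ with $|\psi'|\le4/|I|$ and $\psi=1$ on the closed middle third $J$ of $I$. We obtain $\int_J|U|^2dr\le C_1$.

*Step 2: a bound at one radius.* The function $Y=rU$ satisfies $|Y''|\le g|Y|$, where $g=1+N|U|^2$. By Step 1, $\int_Jg\,dr\le C_2$. Put $\delta=\min\{|J|/3,\,1/(6C_2)\}$ and take a closed interval $J'\subset J$ of length $3\delta$.

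The first and last thirds of $J'$ contain points $s$ and $t$ at which $|Y|\le m:=(C_1/\delta)^{1/2}$. Let $A=\max_{J'}|Y'|$, so that $|Y|\le m+3\delta A$ on $J'$. Comparing $Y'$ with its mean over $[s,t]$ gives
$$A\le\frac{|Y(t)-Y(s)|}{t-s}+\int_{J'}|Y''|\,dr\le\frac{2m}\delta+C_2m+\frac A2 .$$
So $A$ is bounded. Since $s>\frac12$, it follows that $|U(s)|+|U'(s)|\le C_3$.

*Step 3: energy and Pohozaev.* Let
$$F=\tfrac14(u^4+v^4+2\beta u^2v^2),\qquad E=\tfrac12|U'|^2-\tfrac12|U|^2+F .$$
The equations give
$$E'=-\frac2r|U'|^2,\qquad (r^2U\cdot U')'=r^2\big(|U'|^2+|U|^2-4F\big).$$
The first identity and Step 2 give $E(1)\le E(s)\le C_4$. The two identities together give
$$\big(4r^3E+3r^2U\cdot U'\big)'=r^2\big(|U'|^2-3|U|^2\big). \tag{3}$$
Integrate (3) over $[0,1]$ and use $U(1)=0$. The first Dirichlet eigenvalue of $B$ is $\pi^2$, so
$$\Big(1-\frac3{\pi^2}\Big)\int_0^1r^2|U'|^2dr\le4E(1)\le4C_4 .\qquad∎$$

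The existence of $w_k$ is classical, but it also follows from this argument.

**Lemma 4.** *Problem (2) has a solution.*

*Proof.* Otherwise $f<k$ everywhere, so each $\omega_\alpha$ with $\alpha>0$ has fewer than $k$ zeros. Steps 1 and 2 do not use the boundary condition. They apply to $U=(\omega_\alpha,0)$, with $\beta=0$, on an interval where $\omega_\alpha\ne0$. Hence $E(1)$ is bounded above independently of $\alpha$. As $F=\omega_\alpha^4/4$, this bounds $\omega_\alpha(1)$ and $\omega_\alpha'(1)$.

Now (3) and the Poincaré inequality for $\omega_\alpha-\omega_\alpha(1)$ bound $\omega_\alpha$ in $H^1$, and hence in $H^2\subset C(\overline B)$. This is impossible, since $\omega_\alpha(0)=\alpha$ is arbitrary. ∎

## 5. Proof of the theorem

We need a finite-dimensional form of the Leray–Schauder continuation principle [5].

**Lemma 5.** *Let $O\subset\mathbb R^2\times\mathbb R$ be open, let $\Phi\in C^1(O,\mathbb R^2)$, and put*
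$$Z=\{(\xi,b)\in O:\ b\ge0,\ \Phi(\xi,b)=0\}.$$
*Suppose that $Z$ has exactly one point $x_0$ with $b=0$, and that $D_\xi\Phi(x_0)$ is invertible. Let $K$ be the component of $x_0$ in $Z$. Then $K$ is not compact, and $K\setminus\{x_0\}$ is connected and has $x_0$ in its closure.*

*Proof.* By the implicit function theorem, $Z$ is near $x_0$ an arc with endpoint $x_0$. In a separation of $K\setminus\{x_0\}$, the punctured arc would lie in one part, and adding $x_0$ to that part would separate $K$. This proves the last two assertions.

A compact component of a locally compact metric space lies in a compact open subset of that space. So if $K$ were compact, it would lie in a compact, relatively open set $K'\subset Z$. Choose a bounded open set $G\supset K'$ with $\overline G\subset O$ and $\overline G\cap Z=K'$. By homotopy invariance, the Brouwer degree of $\Phi(\cdot,b)$ on the slice $\{\xi:(\xi,b)\in G\}$ does not depend on $b\ge0$. But it is $\pm1$ for $b=0$ and $0$ for large $b$. ∎

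### Step 1. One system for both curves

Use either row of the following table.

| $\Gamma$ | $(p,q)$ | $(\mu,\nu)$ |
|---|---|---|
| $\mathcal{ST}_k$ | $(u,v)$ | $(1,\beta)$ |
| $\mathcal T_k$ | $\big(\frac{u+v}2,\frac{u-v}2\big)$ | $(1+\beta,\,3-\beta)$ |

In both cases (1) becomes
$$-\Delta p+p=(\mu p^2+\nu q^2)p,\qquad-\Delta q+q=(\nu p^2+\mu q^2)q, \tag{4}$$
and $\Gamma$ is the curve $(p,q)=(w_k/\sqrt\mu,0)$, $\mu>0$. Up to order and constant factors, the functions $p,q,p+q,p-q$ are $u,v,u+v,u-v$. They solve $-\Delta z+z=Vz$ with the respective potentials
$$V_1=\mu p^2+\nu q^2,\qquad V_2=\nu p^2+\mu q^2,\qquad V_\pm=\mu(p^2+q^2)\pm(\nu-\mu)pq .$$

Let $\Omega\subset\mathbb R^3$ be the open set of $(\beta,a,b)$ for which the radial solution of (4) with $p(0)=a$, $q(0)=b$ exists on $[0,1]$. By Section 2, $\mathcal S$ is homeomorphic to the subset of $\Omega$ where $p(1)=q(1)=0$, and we identify the two. On all of $\Omega$ we have the smooth map
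$$\Theta=(\theta_1,\theta_2,\theta_+,\theta_-)=\big(\theta(V_1),\theta(V_2),\theta(V_+),\theta(V_-)\big).$$
By (P1), at a point of $\mathcal S$ each of these four numbers is an integer whenever the corresponding initial value $a$, $b$, $a+b$ or $a-b$ is nonzero.

### Step 2. The curve $\Gamma$

We have
$$\Gamma=\{x\in\Omega:\ a>0,\ b=0,\ \theta_1=k\}. \tag{5}$$
Indeed, at a point of the right-hand side, $q=0$ and $p$ is a nonzero Dirichlet solution of $-\Delta p+p=\mu p^3$. Testing with $p$ gives $\mu>0$, and Lemma 2 gives $\sqrt\mu\,p=w_k$. The other inclusion is clear.

The ratio $\lambda=\nu/\mu$ is a smooth coordinate on $\Gamma$, and its range contains $(0,\infty)$. On $\Gamma$,
$$\Theta=\big(k,\ \theta(\lambda w_k^2),\ k,\ k\big). \tag{6}$$
Let $x_i\in\Gamma$ be the point where $\lambda=\lambda_i$. Its $\beta$-coordinate is $\lambda_i$ for $\mathcal{ST}_k$ and $\beta_i$ for $\mathcal T_k$.

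A solution close to a given point of $\Gamma$ has $a>|b|$. So $\theta_1$ and $\theta_\pm$ are integers, and they equal $k$ by continuity. If this solution is not on $\Gamma$, then $b\ne0$ by (5), and $\theta_2$ is an integer too. With (6), this proves:

$(*)$ *Bifurcation from $\Gamma$ can occur only at the points $x_i$. Every solution off $\Gamma$ that is close enough to $x_i$ has $\Theta=(k,i,k,k)$ and $a>|b|>0$.*

### Step 3. A level set

Fix $i\ne k$ and define
$$\Sigma_i=\{x\in\Omega:\ a\ge b\ge0,\ \Theta=(k,i,k,k)\}.$$
By (P1), this is a subset of $\mathcal S$, and it is closed in $\mathcal S$. It has three properties.

**(a)** *On $\Sigma_i$ we have $a>b$ and $\nu\ne\mu$.* If $a=b$, then $p\equiv q$. So either equality would give $V_1=V_2$, and hence $k=i$.

**(b)** *The only point of $\Sigma_i$ with $b=0$ is $x_i$.* This follows from (a), (5) and (6).

**(c)** *On $\Sigma_i$ we have $\nu\neq3\mu$.* If $\nu=3\mu$, then $\mu=1$ in both rows of the table, and $V_\pm=(p\pm q)^2$. By (a) and (P1), both $p+q$ and $p-q$ then solve (2). Lemma 2 gives $q=0$, so the point is $x_i$ and $\lambda_i=3$. This contradicts $\lambda_k=1<3<\lambda_{k+1}$.

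By (a), (b) and (P1), every point of $\Sigma_i\setminus\{x_i\}$ satisfies
$$a>b>0,\qquad n(p)=n(p+q)=n(p-q)=k-1,\qquad n(q)=i-1. \tag{7}$$
These give the sign and nodal conditions in (B) and (C).

### Step 4. Continuation

Put
$$O=\{x\in\Omega:\ a>|b|,\ |\theta_+-k|<1,\ |\theta_--k|<1\},\qquad\Phi=(\theta_1-k,\ \theta_2-i).$$
A zero of $\Phi$ in $O$ belongs to $\mathcal S$. So $\theta_\pm$ are integers there and must equal $k$. Together with (a), this gives
$$\Sigma_i=\{x\in O:\ b\ge0,\ \Phi(x)=0\}.$$

In the plane $b=0$, near $x_i$, use the coordinates $\alpha=a\sqrt\mu$ and $\lambda=\nu/\mu$ in place of $\xi=(\beta,a)$. There $p=\omega_\alpha/\sqrt\mu$, so
$$\Phi=\big(f(\alpha)-k,\ \theta(\lambda\omega_\alpha^2)-i\big).$$
The Jacobian matrix in $(\alpha,\lambda)$ is triangular. Its diagonal entries at $x_i$ are positive, by Lemma 2 and (P2).

By (b), Lemma 5 now applies to the component $K$ of $x_i$ in $\Sigma_i$. Define $\mathcal U_i$ (when $\Gamma=\mathcal T_k$) or $\mathcal W_i$ (when $\Gamma=\mathcal{ST}_k$) to be $K\setminus\{x_i\}$. This set is connected and satisfies (7). Its closure is $K$, which meets $\Gamma$ only at $x_i$.

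The set $K$ is closed in $\mathcal S$ and not compact, so it is unbounded. By (7) and Lemma 3, $\operatorname{Proj}K$ must then be unbounded. Thus $\operatorname{Proj}K$ is an unbounded interval. By (a) and (c):

* for $\mathcal T_k$, it contains $\beta_i$ and omits $0$ and $1$;
* for $\mathcal{ST}_k$, it contains $\lambda_i$ and omits $1$ and $3$.

By Section 3, $\beta_i<0$ and $\lambda_i>3$ when $i>k$, while $\beta_i>1$ and $\lambda_i<1$ when $i<k$. All four statements about projections follow. This proves (B) and (C).

### Step 5. The circle

Substitution in (1) shows that $\mathcal C_k\subset\mathcal S$. The circle meets the eight curves at the eight points where $t$ is a multiple of $\pi/4$. In particular, bifurcation occurs at $x_k$. Together with $(*)$, Step 4 and the eigenvalue inequalities of Section 3, this proves (A).

It remains to prove the last sentence of (D). By symmetry we may take $\Gamma=\mathcal T_k$ or $\Gamma=\mathcal{ST}_k$. For $i\ne k$, the set $\Sigma_i\setminus\{x_i\}$ is closed in $\mathcal S\setminus\Gamma$. It is also open there, because $\Theta$ is integer-valued on solutions with $a>b>0$. The same holds for its mirror image under $q\mapsto-q$.

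By $(*)$, a connected subset of $\mathcal S\setminus\Gamma$ with $x_i$ in its closure meets one of these two sets, and so lies in it. By (a), it then contains no point with $\beta=1$. Hence the closure of the component containing $\mathcal C_k\setminus\Gamma$ meets $\Gamma$ only at $x_k$. This proves (D) and the theorem. ∎

## 6. Two consequences

Two further statements of [7] follow at once.

1. *The structures belonging to different $k$ are disjoint.* At every point of the curves, the circle and the branches belonging to $k$, at least three of the four functions $u,v,u+v,u-v$ are nonzero and have exactly $k-1$ sign changes. This cannot hold for two values of $k$ at the same point.

2. *If $i<k$, then $n(w_k+w_i)=n(w_k-w_i)=k-1$.* By (C), the branch $\mathcal W_i$ contains a point with $\beta=0$. By Lemma 2, that point is $(0,w_k,w_i)$.
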